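# Coherence-free Entrywise Estimation of Eigenspaces under Two Moments: the Optimal Rate and the Coherence Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a low-rank matrix is observed in noise, the row-wise error of its spectral estimate grows with the coherence $\mu$ of the signal. Yan and Levin removed this dependence for a class of rank-one signals in homoscedastic subgaussian noise, leaving general rank and heteroscedastic noise open. We treat both, assuming only that the noise entries are independent and centered, with variance at most $\sigma^2$. Suppose the signal has rank $r\le n^{0.9}$, smallest nonzero singular value $\lambda\ge C\sigma\sqrt n$, and $\mu r\le cn/\log n$. We give a polynomial-time estimator of its eigenspace with $\ell_{2,\infty}$ error $O(\sigma\sqrt{r+\log n}/\lambda)$. This bound involves no coherence, condition number, internal eigengap or tail parameter. Whenever it is nontrivial, it is minimax optimal up to a constant, even for Gaussian noise. For bounded rank, the restriction on coherence is sharp. Above $\mu\asymp n/\log n$ the minimax error is multiplied by $\exp(\Theta(\mu\log n/n))$, and the Gaussian rate already fails for i.i.d. Laplace noise.

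## 1 Introduction

In clustering, ranking and network embedding, each row of an eigenvector matrix describes one individual. Guarantees for these tasks must therefore control every row. Such guarantees usually depend on two features of the problem: how evenly the signal is spread over the rows, and how light the tails of the noise are [4]. This paper determines when an estimator can be free of both.

### 1.1 Eigenspace estimation under weak assumptions on the noise

We observe the symmetric matrix
$$Y=M+W\in\mathbb R^{n\times n},\qquad M=U\Lambda U^\top ,$$
where $U\in\mathbb R^{n\times r}$ has orthonormal columns and $\Lambda$ is diagonal and invertible. Write $\lambda=\min_k|\Lambda_{kk}|$. We impose only the following on the noise.

**Assumption 1.** The variables $(W_{ij})_{i\le j}$ are independent with $\mathbb EW_{ij}^2\le\sigma^2$, and $\mathbb EW_{ij}=0$ for $i<j$.

The laws of the entries are unknown and may all differ. They may be skewed, sparse or heavy-tailed. The loss and the largest leverage score are
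$$d_{2,\infty}(\widehat U,U)=\min_{\Gamma\in\mathbb O_r}\|U-\widehat U\Gamma\|_{2,\infty},\qquad \ell=\|U\|_{2,\infty}^2=\frac{\mu r}{n}.$$

For Gaussian noise and $\lambda\gtrsim\sigma\sqrt{n\log n}$, Theorem 4.2 of [4] bounds the error of the spectral estimator by a multiple of
$$\frac{\sigma(\kappa\sqrt{\mu r}+\sqrt{r\log n})}{\lambda},\tag{1}$$
where $\kappa$ is the condition number of $\Lambda$. Liu, Wang and Wang [15] give refined bounds for heterogeneous subgaussian noise. These still contain a term of order $\sqrt\ell\,n\sigma^2/\lambda^2$.

Yan and Levin [22] showed that dependence on $\mu$ is a real defect of the spectral estimator, and that a different estimator can avoid it. They obtain error $O(\sigma\log^{5/2}n/\lambda)$ for $r=1$ and $\lambda\gtrsim\sigma\sqrt{n\log n}$. Their noise is homoscedastic, symmetrically distributed and subgaussian at scale $\sigma$, and the entries of the eigenvector must satisfy a gap condition. They conjecture that the dependence on $\mu$ in (1) is also suboptimal for general rank. Their sequel [23] allows unequal variances, but is coherence-free when the tail scale of the noise is comparable to its standard deviation.

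Under Assumption 1 alone, the spectral estimator can fail completely, because the extreme eigenvalues of $W$ may be much larger than $\sigma\sqrt n$ [1]. Ding, Hopkins and Steurer [7] recover a rank-one signal under two moments, with accuracy measured by correlation. Wang and Fan [21] analyze a Huber estimator under two moments, with conditions that involve coherence and the condition number.

Our main result, Theorem 1, gives a polynomial-time estimator with
$$d_{2,\infty}(\widehat U,U)\lesssim\frac{\sigma\sqrt{r+\log n}}{\lambda}\quad\text{when}\quad \lambda\ge C\sigma\sqrt n,\quad \mu r\le \frac{cn}{\log n},\quad r\le n^{0.9}.\tag{2}$$
In this range it proves the conjecture of [22], with optimal logarithmic factors and under Assumption 1 alone. It is an analogue, for eigenspaces, of subgaussian mean estimation from heavy-tailed data [3, 16, 10].

### 1.2 Minimax lower bounds and the role of coherence

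Gaussian lower bounds cannot show whether the restriction on $\mu$ in (2) is needed. Theorem 2 shows that it is. A unit vector with leverage $\ell$ may be supported on about $1/\ell$ coordinates. Each other coordinate is then seen through only $1/\ell$ informative entries, yet must be estimated with failure probability about $1/n$. Without Gaussian tails, Gaussian accuracy at this confidence takes about $\log n$ observations. For bounded rank, Corollary 1 identifies the resulting price of coherence as $n^{\Theta(\ell)}$.

### 1.3 Notation and roadmap

For a matrix $A$, we write $A_i$ for its $i$th row and $\nu(A)$ for the vector of row norms. We write $\|A\|$, $\|A\|_F$, $\|A\|_{2,\infty}$ and $\|A\|_{\max}$ for the operator norm, Frobenius norm, largest row norm and largest absolute entry. The map $\psi_\tau$ clips each entry to $[-\tau,\tau]$. The map $\mathrm{HT}_\gamma$ sets to zero the eigenvalues of modulus at most $\gamma$. The constants $c,C$ and those implicit in $\lesssim$ are universal, and $n$ always exceeds a universal constant. "With high probability" means with probability $1-O(n^{-10})$.

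Section 2 presents the estimator, Section 3 the lower bounds, and Section 4 the limitations. All proofs are in the appendices.

## 2 Rank-$r$ eigenspace estimation

The estimator has a parameter $s\in[1,\log n]$, which is roughly the number of outliers it discards from a row. The main case is $s=\log n$. Put $\sigma_s=\sigma n^{1/(2s)}$, so that $\sigma_s=\sqrt e\,\sigma$ in the main case.

**Assumption 2.** We have $r\le n^{0.9}$, $\ell\le\bar\ell:=c_0/s$ and $\lambda\ge C_0\sigma_s\sqrt n$.

Here $c_0\le1/1200$ is a small universal constant and $C_0$ is a large one. The implicit constants in the proof of Theorem 1 depend on neither.

Until the statement of Theorem 1, and in Appendices A–F, we divide $Y$ by $\sigma_s$. Thus $\mathbb EW_{ij}^2\le\omega$ and $\lambda\ge C_0\sqrt n$, where we set
$$\omega=n^{-1/s},\qquad h=r+s,\qquad \theta=\sqrt{h/s},\qquad R=\sqrt{n/s}.$$
Note that $1\le\theta\le R$ and $s\theta=\sqrt{hs}\le\sqrt n$.

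There are two obstacles to simple truncation. First, entries of $M$ can be larger than the outliers, so we must clip residuals from a preliminary estimate, which we call a *pilot*. Second, a clipping bias that is harmless in one row accumulates over $n$ rows. It distorts the normalization of the estimate, and this error is multiplied by $\sqrt\ell$. We therefore clean the data differently for each functional that we estimate.

Assign each index independently and uniformly to one of five blocks $I_0,\dots,I_4$. Write $U_{[a]}$ and $Y_{[ab]}$ for the corresponding submatrices. Call the partition *balanced* if $U_{[a]}^\top U_{[a]}\succeq I/10$ for every $a$. Lemmas 1–4 hold under Assumptions 1 and 2, for any fixed balanced partition.

The first pilot comes from an iteration in the spirit of nonconvex robust PCA [18].

**Lemma 1.** There is a universal $K\ge1$ with the following property. Let $S$ be a union of one or two blocks, and let $m\ge1$ be the least integer with $2^mR\ge2(\|Y_{SS}\|_{\max}+n^6)$. Starting from $L=0$, apply
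$$L\leftarrow \mathrm{HT}_{36K^2s\tau}\big(L+\psi_\tau(Y_{SS}-L)\big)\qquad\text{for }\tau=2^mR,\ 2^{m-1}R,\dots,2R .$$
With high probability, the output satisfies $\|L-M_{SS}\|_{\max}\le R$ and $\|L-M_{SS}\|_{2,\infty}\le18K\sqrt n$.

The pilot reveals which rows are very noisy. We delete them, as one deletes high-degree vertices from a sparse graph [8, 13], and compute a rough basis.

**Lemma 2.** Let $L$ be the pilot for $S=I_a$, and let
$$G=\{i\in I_a:\|(Y_{[aa]}-L)_i\|\le(18K+50)\sqrt n\}.$$
Let $\widehat V$ contain the eigenvectors of $Y_{GG}$ for its $r$ eigenvalues of largest modulus, padded with zeros on $I_a\setminus G$. Let $V_a$ minimize $\|V-\widehat V\|$ subject to $\|V\|\le1$ and $\|V\|_{2,\infty}^2\le20\bar\ell$. With high probability, all singular values of $\Theta_a:=U_{[a]}^\top V_a$ lie in $[1/10,1]$.

We never improve the $V_a$. Instead we use exact identities of the kind found in skeleton decompositions [9]. Define
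$$T_{ab}=M_{[ab]}V_b=U_{[a]}\Lambda\Theta_b,\qquad Q_{ab}=V_a^\top M_{[ab]}V_b=\Theta_a^\top\Lambda\Theta_b .$$
Then $\|Q_{ab}^{-1}\|\le100/\lambda$, and
$$T_{ab}Q_{b'b}^{-1}=U_{[a]}\Theta_{b'}^{-\top},\qquad Q_{b'b}^{-1}T_{a'b'}^\top=\Theta_b^{-1}U_{[a']}^\top,\qquad T_{ab}Q_{b'b}^{-1}T_{a'b'}^\top=M_{[aa']}.\tag{3}$$
The matrix $\Lambda$ cancels in the first two identities. This is why no condition number appears.

The next two lemmas estimate $T_{ab}$ and $Q_{ab}$. Fix $a\ne b$, and write $X=Y_{[ab]}$ and $\bar X=M_{[ab]}$. Both lemmas hold simultaneously for all pilots, so the same data can be used repeatedly.

Define $\mathrm{Row}(X;L,V)$ one row at a time. Given a row $y$ of $X$ and the matching row $l$ of $L$, choose $p$ to solve
$$\text{minimize }\Big\|\sum_j(1-p_j)(y_j-l_j)^2V_j^\top V_j\Big\|\quad\text{subject to }0\le p_j\le1,\quad \sum_jp_j\le K's .\tag{4}$$
The output row is $\sum_j\big((1-p_j)y_j+p_jl_j\big)V_j$. This adapts spectral reweighting from robust mean estimation [6, 11].

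**Lemma 3.** There is a universal $K'$ with the following property. Fix $V$ with $r$ columns and $\|V\|\le1$. With high probability, for all $L$ and all $\eta\ge\|L-\bar X\|_{\max}$,
$$\|\mathrm{Row}(X;L,V)-\bar XV\|_{2,\infty}\lesssim\sqrt h+\eta\sqrt s .$$

For nonnegative vectors $\alpha,\beta$, let $\mathrm{Clip}(X;L,\eta,\alpha,\beta)$ be the matrix with entries
$$L_{ij}+\psi_{\tau_{ij}}(X_{ij}-L_{ij}),\qquad \tau_{ij}=\eta+\frac{\theta}{\alpha_i\beta_j}\in(0,\infty].$$
This is a weighted form of the matrix truncation of Minsker [17].

**Lemma 4.** Fix $A,B$ with $r$ columns and $\|A\|,\|B\|\lesssim1$. Fix $\alpha\ge\nu(A)$ and $\beta\ge\nu(B)$ with $\|\alpha\|_2^2,\|\beta\|_2^2\lesssim h$. With high probability, the following hold for all $L$ and all $\eta\ge\|L-\bar X\|_{\max}$, where $\widetilde X=\mathrm{Clip}(X;L,\eta,\alpha,\beta)$.

(a) $\|A^\top(\widetilde X-\bar X)B\|\lesssim s(\theta+\eta\|\alpha\|_\infty\|\beta\|_\infty)$.

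(b) If also $\min_i\alpha_i\ge\sqrt{h/n}$ and $\eta\|\alpha\|_\infty\|\beta\|_\infty\lesssim\theta$, then $\|(\widetilde X-\bar X)B\|\lesssim\sqrt n$.

A pilot with entrywise error $\eta\ge\theta$ gives the rows of $T_{ab}$ to accuracy $O(\eta\sqrt s)$. By (3), these give a new pilot with error $O(\eta\sqrt{s\bar\ell})$. The coherence condition makes this map a contraction.

---

**Algorithm 1.** Coherence-free eigenspace estimation under two moments.

**Input:** $Y$ (divided by $\sigma_s$), $r$, $s$. **Output:** $\widehat U$, $\widehat M$.

1. Draw the partition and compute $V_0,\dots,V_4$ as in Lemma 2.

2. For each ordered pair $a\ne b$, let $L$ be the $(a,b)$ block of the pilot for $S=I_a\cup I_b$. For $t=0,\dots,\lceil\log_2n\rceil$, put $\eta=\max(2^{-t}R,\theta)$ and do the following.
   - Set $\widehat Q_{ab}=V_a^\top\,\mathrm{Clip}(Y_{[ab]};L,\eta,\nu(V_a),\nu(V_b))\,V_b$.
   - Set $\widehat T_{ab}=\mathrm{Row}(Y_{[ab]};L,V_b)$ and $\widehat T'=\mathrm{Row}(Y_{[ba]};L^\top,V_a)$.
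   - Project each row of $\widehat T_{ab}$ onto $\{x:\|x\widehat Q_{ab}^{-1}\|\le20\sqrt{\bar\ell}\}$ in Euclidean distance.
   - Replace $L$ by $\widehat T_{ab}\widehat Q_{ab}^{-1}\widehat T'^\top$.

   Keep the final $\widehat Q_{ab}$, $\widehat T_{ab}$ and $L_{ab}:=L$.

3. For each $a$, fix distinct $b,b',b''\notin\{0,a\}$ and set
$$\begin{aligned}\widehat F_{[a]}&=\widehat T_{ab}\widehat Q_{0b}^{-1},\qquad \alpha=\nu(\widehat F_{[a]})+\sqrt{h/n}\,\mathbf 1,\\ Z_a&=\mathrm{Clip}(Y_{[ab']};L_{ab'},\theta,\alpha,\nu(V_{b'}))\,V_{b'}\widehat Q_{0b'}^{-1},\\ \widehat\Sigma_a&=Z_a^\top\,\mathrm{Clip}(Y_{[ab'']};L_{ab''},\theta,\nu(Z_a),\nu(V_{b''}))\,V_{b''}\widehat Q_{0b''}^{-1}.\end{aligned}$$

4. Let $\widehat\Sigma$ be the symmetric part of $\sum_a\widehat\Sigma_a$, and return $\widehat U=\widehat F\widehat\Sigma^{-1/2}$. Also return $\widehat M_{[aa']}=\sigma_s\widehat T_{ab}\widehat Q_{b'b}^{-1}\widehat T_{a'b'}^\top$, using any $b\ne a$ and $b'\notin\{a',b\}$. If a step is undefined, return zeros.

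---

Apart from linear algebra, the algorithm solves polynomially many semidefinite programs. Each initial pilot takes $O(\log(n+\|Y\|_{\max}))$ iterations. Step 3 estimates a Gram matrix from independent parts of the data, so no noise variance has to be subtracted. Splitting was used to correct eigenvector bias in [12].

We now return to the original scale.

**Theorem 1.** Suppose Assumptions 1 and 2 hold. With probability at least $1-O(n^{-10})-5re^{-1/(40\ell)}$, the output of Algorithm 1 satisfies
$$d_{2,\infty}(\widehat U,U)\le\frac{C\sigma_s\sqrt{r+s}}{\lambda},$$
and for all $i,j$,
$$|\widehat M_{ij}-M_{ij}|\le C\sigma_s\sqrt{r+s}\,\Big(\|U_i\|+\|U_j\|+\frac{\sigma_s\sqrt{r+s}}{\lambda}\Big).$$
In particular, with $s=\log n$, the bound (2) holds with probability $1-O(n^{-10})$.

**Remark 1.** For $s=\log n$ the signal condition has the optimal order. Below a constant multiple of $\sigma\sqrt n$, no estimator correlates with a random spike in Gaussian noise [14].

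**Remark 2.** Suppose the entries of $M$ lie in $[0,\rho]$ and $Y$ is the adjacency matrix of a graph with independent edges of probabilities $M_{ij}$. Then Assumption 1 holds with $\sigma^2=\rho$, with or without self-loops. Theorem 1 therefore applies to block models and generalized random dot product graphs, with error $O(\sqrt{\rho(r+\log n)}/\lambda)$.

## 3 Lower bounds under $\ell_{2,\infty}$ distance

In this section $\ell$ and $\lambda$ are bounds defining a class. Let $\Omega(r,\ell,\lambda)$ consist of the symmetric rank-$r$ matrices with leverage scores at most $\ell$ and nonzero singular values at least $\lambda$.

**Theorem 2.** Let $4r/n\le\ell\le1$ and $\lambda\ge\sigma\sqrt n$. Let $(W_{ij})_{i\le j}$ be i.i.d. from one of the laws below, centered and scaled to variance $\sigma^2$. Then
$$\inf_{\widehat U}\ \sup_{M\in\Omega(r,\ell,\lambda)}\mathbb P\Big(d_{2,\infty}(\widehat U,U)\ge c\min\Big\{\frac{\sigma\phi}{\lambda},\sqrt\ell\Big\}\Big)\ge\frac12,$$
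where
$$\phi=\begin{cases}\sqrt{r+\log n}&\text{for Gaussian noise},\\ \sqrt\ell\,\log n&\text{for Laplace noise},\\ n^{\ell/128}\sqrt\ell\,\log n&\text{for Student noise with three degrees of freedom}.\end{cases}$$

Let $\mathfrak R$ be the infimum of those $\delta$ for which some estimator has $\mathbb P(d_{2,\infty}(\widehat U,U)>\delta)\le1/4$, uniformly over $\Omega(r,\ell,\lambda)$ and over all noise satisfying Assumption 1.

**Corollary 1.**

(a) If $r\le n^{0.9}$, $4r/n\le\ell\le c_0/\log n$ and $\lambda\ge C\sigma\sqrt n$, then
$$\mathfrak R\asymp\min\Big\{\frac{\sigma\sqrt{r+\log n}}{\lambda},\sqrt\ell\Big\}.$$

(b) If $r\le\log n$, $c_0/\log n\le\ell\le c_0/\log(3r)$ and $\lambda\ge C\sigma n^{1/2+C\ell}$, then
$$c\,n^{c\ell}\,\frac{\sigma\sqrt{\log n}}{\lambda}\le\mathfrak R\le C\,n^{C\ell}\,\frac{\sigma\sqrt{\log n}}{\lambda}.$$

**Remark 3.** For bounded rank and $\lambda$ above a sufficiently large multiple of $\sigma\sqrt n$, the Gaussian rate is thus attainable exactly when $\mu=O(n/\log n)$. The threshold is the same if the noise is known to be Laplace. The simulations in [22] show a mild dependence on $\mu$ under Laplace noise when $\mu\asymp n$. Theorem 2 shows that every estimator loses a factor of order at least $\sqrt{\log n}$ there, in the worst case.

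## 4 Discussion, limitations and conclusion

For $\mu r\le c_0n/\log n$, row-wise eigenspace estimation under arbitrary independent noise of bounded variance has the Gaussian minimax rate, and coherence does not enter the error bound. For bounded rank this range is the largest possible, up to a constant.

Several limitations remain:

- The algorithm needs $r$ and an upper bound $\sigma$. Its constants are large, and we have not tested it numerically.
- The condition $r\le n^{0.9}$ comes from Lemma 4(b). Any fixed exponent below one would do.
- Theorem 1 does not cover $\ell>c_0$. The rank-one theorem of [22] does allow such signals, under its stronger assumptions.
- The constants in the two exponents of Corollary 1(b) do not match.

## A Concentration inequalities

Let the $\xi_j$ be independent, let all matrix dimensions be at most $n$, and let $k>0$. We use the following published bounds.

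**(C1) Matrix Chernoff [20].** If $0\preceq\xi_j\preceq\Delta I$ and $\|\sum\mathbb E\xi_j\|\le m$, then
$$\mathbb P\Big(\Big\|\sum\xi_j\Big\|\ge k\Delta\Big)\le n\Big(\frac{em}{k\Delta}\Big)^k .$$

**(C2) Matrix Bennett [20].** Suppose $\mathbb E\xi_j=0$ and $\|\xi_j\|\le\Delta$. If $\|\sum\mathbb E\xi_j\xi_j^\top\|$ and $\|\sum\mathbb E\xi_j^\top\xi_j\|$ are at most $v$, then
$$\mathbb P\Big(\Big\|\sum\xi_j\Big\|\ge k\Delta\Big)\le2n\Big(\frac{ev}{k\Delta^2}\Big)^k .$$

**(C3) Talagrand [19, Theorem 1.4].** Let $Z=\sup_f\sum_jf(\xi_j)$ over a countable class with $|f|\le\Delta$. If $\mathbb E\sup_f\sum_jf(\xi_j)^2\le v$, then
$$\mathbb P(Z\ge\mathbb EZ+k\Delta)\le C\Big(\frac{v}{k\Delta^2}\Big)^{k/C}.$$

Since $\omega^s=1/n$, taking $k$ to be a large multiple of $s$ gives the following rule.

**($\ast$)** If $m\lesssim\sqrt\omega\,s\Delta$ in (C1), or $v\lesssim\sqrt\omega\,s\Delta^2$ in (C2) or (C3), then $\|\sum\xi_j\|$, respectively $Z-\mathbb EZ$, is at most $Cs\Delta$ with probability at least $1-n^{-20}$.

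We also use that a centered variable $w$ satisfies
$$|\mathbb E\,w1\{|w|\le\tau\}|\le\mathbb Ew^2/\tau,\qquad|\mathbb E\psi_\tau(w)|\le\mathbb Ew^2/\tau.\tag{5}$$

## B Proof of Lemma 1

### B.1 A technical lemma

**Lemma 5.** Let $M'$ be symmetric, let $P$ project onto its range, and suppose $\|P\|_{2,\infty}\le\epsilon$. Let $E$ be symmetric with $\|E\|\le\gamma$ and $\|E\|_{2,\infty}\le\epsilon\gamma$. Then $D=\mathrm{HT}_\gamma(M'+E)-M'$ satisfies $\|D\|_{2,\infty}\le9\epsilon\gamma$ and $\|D\|_{\max}\le9\epsilon^2\gamma$.

*Proof.* Put $H=M'+E$. Let $\Pi$ be its spectral projector for eigenvalues of modulus greater than $\gamma$, and let $J$ be the pseudoinverse of $H\Pi$. Then
$$\Pi=JH,\qquad\|J\|\le1/\gamma,\qquad\|M'J\|\le2,\qquad\|M'(I-\Pi)\|\le2\gamma .$$
Let $z=(I-P)e_j$. We have $M'z=0$ and $\|Ez\|\le2\epsilon\gamma$. Hence $\Pi z=JEz$ and $\|\Pi e_j\|\le3\epsilon$. Also,
$$\|M'(I-\Pi)e_j\|=\|M'(I-\Pi)Pe_j-M'JEz\|\le6\epsilon\gamma .$$
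Now write $De_j=E\Pi e_j-PM'(I-\Pi)e_j$. Its norm is at most $9\epsilon\gamma$. Its $i$th entry has modulus at most $\epsilon\gamma\cdot3\epsilon+\epsilon\cdot6\epsilon\gamma$. ∎

### B.2 Proof of Lemma 1

Let $\mathcal O=\{(i,j):i=j\text{ or }|W_{ij}|>R\}$, and let $N$ be $W$ with these entries set to zero.

The expected number of off-diagonal elements of $\mathcal O$ in a row is at most $\omega s$. Also $\sum_j\mathbb EN_{ij}^2\le\omega sR^2$, and (5) gives $\|\mathbb EN\|\le n/R=sR$. By ($\ast$), with high probability every row contains $O(s)$ elements of $\mathcal O$, and
$$\|N\|_{2,\infty}\lesssim\sqrt sR,\qquad\|N\|\lesssim sR .$$
By Chebyshev's inequality, $\|W\|_{\max}\le n^6$ with high probability. We work on these events.

We claim that $\|L-M_{SS}\|_{\max}\le\tau/2$ before the update at level $\tau$. This holds initially by the choice of $m$. Assume it at some level $\tau\ge2R$, and put
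$$E=L+\psi_\tau(Y_{SS}-L)-M_{SS}.$$
Outside $\mathcal O$ no clipping occurs, so $E_{ij}=N_{ij}$. On $\mathcal O$ we have $|E_{ij}|\le3\tau/2$. The norm of a symmetric matrix is at most its largest absolute row sum. Hence, for a universal $K\ge1$,
$$\|E\|\le Ks\tau,\qquad\|E\|_{2,\infty}\le K\sqrt s\,\tau .$$

Take $\gamma=36K^2s\tau$ and $\epsilon=1/(36K\sqrt s)$. By balance, the projector onto the range of $M_{SS}$ has squared row norms at most $10\ell$, which is at most $\epsilon^2$ for small $c_0$. By Lemma 5, the updated $L$ has entrywise error at most $\tau/4$ and row-wise error at most $9K\sqrt s\,\tau$. This continues the induction, and $\tau=2R$ gives the lemma. ∎

## C Proof of Lemma 2

**Step 1. Trimming keeps the signal.** By Lemma 1, $G$ contains every $i\in I_a$ with $\|W_i\|\le50\sqrt n$. If $\|W_i\|>50\sqrt n$, then $\sum_{j\ge i}W_{ij}^2$ or $\sum_{j<i}W_{ij}^2$ exceeds $1200n$. The events of each type are independent over $i$, and each has probability at most $\omega/1200$.

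For each type, apply (C1) to the matrices $U_i^\top U_i$ multiplied by the indicators. Use $\Delta=1/(1200s)$, $m=\omega/1200$ and $k=30s$. With high probability each sum has norm at most $1/40$. Therefore
$$U_G^\top U_G\succeq I/20.\tag{6}$$

**Step 2. Trimming controls the noise.** We use Theorem 2.5 and Lemma 4.1 of [2], in the following special case. Let $H$ be an $n\times n$ symmetric matrix with independent centered entries on and above the diagonal. Suppose $|H_{ij}|\le1$ and $\mathbb EH_{ij}^2\le1/n$. Then the spectral radius $\varrho$ of its nonbacktracking matrix satisfies $\mathbb P(\varrho\ge z)\le Cn^{3-c\log z}$ for $z\ge1$. Moreover, for real $x>\max(\varrho,1)$, the matrix
$$\Phi(x)=\operatorname{diag}\Big(x+\sum_j\frac{xH_{ij}^2}{x^2-H_{ij}^2}\Big)-\Big[H_{ij}+\frac{H_{ij}^3}{x^2-H_{ij}^2}\Big]_{i,j}$$
is nonsingular.

Choose a universal $z\ge2$ such that $\varrho<z$ with high probability. Since $\Phi(x)\succ0$ for large $x$, continuity gives $\Phi(z)\succ0$. We have $z/(z^2-H_{ij}^2)\le2/3$ and $|H_{ij}|^3/(z^2-H_{ij}^2)\le H_{ij}^2/3$. Diagonal dominance, and the same argument for $-H$, give
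$$\pm H\preceq zI+\operatorname{diag}(\|H_i\|^2).\tag{7}$$
This inequality can be restricted to any index set, including a random one.

Put $K_1=36K+50$. By Lemma 1, $\|(W_{[aa]})_i\|\le K_1\sqrt n$ for $i\in G$. Let $N'_{ij}=W_{ij}1\{|W_{ij}|\le K_1\sqrt n\}$ for distinct $i,j\in I_a$, and let $N'_{ij}=0$ otherwise. By (5), $|\mathbb EN'_{ij}|\le1/\sqrt n$.

Apply (7) to $H=(N'-\mathbb EN')/(2K_1\sqrt n)$. For $i\in G$ we have $\|H_i\|\le1$, so $\|H_{GG}\|\le z+1$. The matrices $W_{GG}$ and $N'_{GG}$ differ only on the diagonal, by at most $K_1\sqrt n$ per entry. Thus $\|W_{GG}\|\lesssim\sqrt n$.

**Step 3. Conclusion.** Let $\bar U=U_G(U_G^\top U_G)^{-1/2}$, padded with zeros. By (6), $M_{GG}$ has rank $r$ and nonzero singular values at least $\lambda/20$. For large $C_0$, the Davis–Kahan theorem gives $\Gamma\in\mathbb O_r$ with $\|\widehat V-\bar U\Gamma\|\le1/20$.

By (6), $\bar U\Gamma$ is feasible in the program defining $V_a$. Hence $\|V_a-\bar U\Gamma\|\le1/10$. Since $U_{[a]}^\top\bar U=(U_G^\top U_G)^{1/2}$, the least singular value of $\Theta_a$ is at least $1/\sqrt{20}-1/10>1/10$. Clearly $\|\Theta_a\|\le1$. ∎

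## D Proof of Lemma 3

Fix a row $y=\bar y+w$ of $X$, where $\bar y$ is the row of $\bar X$. We prove the bound with failure probability $O(n^{-20})$, which allows a union bound over rows. Put $x_j=w_jV_j$ and $\zeta=\sqrt h/s$, and define
$$S_1=\sup_{\|v\|\le1}\sum_j\psi_\zeta(x_jv),\qquad S_2=\sup_{\|v\|\le1}\sum_j\psi_\zeta(x_jv)^2 .$$

**Step 1. An event that does not involve the pilot.** For $\|v\|\le1$ we have $\sum_j\mathbb E(x_jv)^2\le\omega$. For independent random signs $\varepsilon_j$ we have $\mathbb E\|\sum_j\varepsilon_jx_j\|\le\sqrt{\omega r}$. The functions $\psi_\zeta$ and $\psi_\zeta^2$ vanish at zero and have Lipschitz constants $1$ and $2\zeta$. Symmetrization, contraction and (5) give
$$\mathbb ES_1\lesssim\omega/\zeta+\sqrt r\lesssim s\zeta,\qquad\mathbb ES_2\lesssim\omega+\zeta\sqrt{\omega r}\lesssim\sqrt\omega\,s\zeta^2 .$$
Apply ($\ast$) with $(\Delta,v)=(\zeta,\mathbb ES_2)$ for $S_1$, and with $(\Delta,v)=(\zeta^2,\zeta^2\mathbb ES_2)$ for $S_2$. For a universal $K'$, with probability $1-O(n^{-20})$,
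$$S_1\lesssim s\zeta,\qquad 8S_2\le K's\zeta^2 .\tag{8}$$
The rest of the proof is deterministic given (8).

**Step 2. Good weights exist.** We use Gaussian rounding, as in [5]. Let $\Xi\succeq0$ have trace one and let $g\sim N(0,\Xi)$. A standard normal exceeds one in modulus with probability more than $1/4$. Therefore
$$\frac14\sum_j\min(x_j\Xi x_j^\top,\zeta^2)\le\mathbb E_g\sum_j\psi_\zeta(x_jg)^2\le S_2\,\mathbb E\max(1,\|g\|^2)\le2S_2 .$$
So $p_j=1\{x_j\Xi x_j^\top>\zeta^2\}$ is feasible in (4) and satisfies $\sum_j(1-p_j)x_j\Xi x_j^\top\le K's\zeta^2$. By the minimax theorem, a single feasible $p^*$ satisfies
$$\Big\|\sum_j(1-p_j^*)x_j^\top x_j\Big\|\le K's\zeta^2 .$$

**Step 3. The chosen weights are good.** Let $p$ solve (4). We have $(y_j-l_j)^2\le2w_j^2+2\eta^2$ and $w_j^2\le2(y_j-l_j)^2+2\eta^2$. Comparing $p$ with $p^*$ and using $\|V\|\le1$ gives
$$\Big\|\sum_j(1-p_j)x_j^\top x_j\Big\|\le4K's\zeta^2+6\eta^2.\tag{9}$$
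The estimation error is $\sum_j(1-p_j)x_j+\sum_jp_j(l_j-\bar y_j)V_j$. The second sum has norm at most $\eta\|p\|_2\le\eta\sqrt{K's}$.

For the first sum, fix a unit vector $v$. The set $\mathcal J=\{j:|x_jv|>\zeta\}$ has at most $S_2/\zeta^2\lesssim s$ elements. By (8), (9) and Cauchy–Schwarz,
$$\sum_j(1-p_j)x_jv\le S_1+\zeta\sum_jp_j+\sum_{j\in\mathcal J}(1-p_j)|x_jv|\lesssim s\zeta+\sqrt s\sqrt{s\zeta^2+\eta^2}.$$
Since $s\zeta=\sqrt h$, the lemma follows. ∎

## E Proof of Lemma 4

Here $W$ stands for $W_{[ab]}$. Let $\mathcal O=\{(i,j):\alpha_i\beta_j|W_{ij}|>\theta\}$, and let $N$ be $W$ with these entries set to zero. Neither depends on $L$ or $\eta$. No clipping occurs outside $\mathcal O$. Hence $\widetilde X-\bar X=N+D$, where $D$ is supported on $\mathcal O$ and
$$|D_{ij}|\le\frac{\theta'}{\alpha_i\beta_j},\qquad\theta'=\theta+2\eta\|\alpha\|_\infty\|\beta\|_\infty .$$

**Part (a).** By (5), $|\mathbb EN_{ij}|\le\alpha_i\beta_j/\theta$. Thus $\|\mathbb EN\|_F\lesssim h/\theta=s\theta$.

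The matrix $A^\top(N-\mathbb EN)B$ is a sum of independent centered terms $(N_{ij}-\mathbb EN_{ij})A_i^\top B_j$, each of norm at most $2\theta$. Its variance parameter is at most
$$\omega\max\big(\|A\|^2\|B\|_F^2,\ \|A\|_F^2\|B\|^2\big)\lesssim\omega s\theta^2 .$$
By ($\ast$), its norm is $O(s\theta)$.

Next, $\mathbb P((i,j)\in\mathcal O)\le\omega\alpha_i^2\beta_j^2/\theta^2$. So the expectation of each sum below has norm $O(\omega h/\theta^2)=O(\omega s)$. The summands have norm at most one, and ($\ast$) gives
$$\Big\|\sum_{(i,j)\in\mathcal O}\frac{A_i^\top A_i}{\alpha_i^2}\Big\|\lesssim s,\qquad\Big\|\sum_{(i,j)\in\mathcal O}\frac{B_j^\top B_j}{\beta_j^2}\Big\|\lesssim s.\tag{10}$$
For unit vectors $x,y$, Cauchy–Schwarz and (10) yield
$$|x^\top A^\top DBy|\le\theta'\sum_{(i,j)\in\mathcal O}\frac{|A_ix|}{\alpha_i}\frac{|B_jy|}{\beta_j}\lesssim s\theta' .$$
Adding the three bounds proves (a).

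**Part (b).** Now $\theta'\lesssim\theta$ and $\theta/\alpha_i\le R$. We already know $\|(\mathbb EN)B\|\lesssim s\theta\le\sqrt n$.

The rows $\xi_i=\sum_j(N_{ij}-\mathbb EN_{ij})B_j$ are independent. Each is a sum of independent centered terms of norm at most $2R$, with variance parameter $O(h)$. Since $r\le n^{0.9}$, we have $h/R^2=hs/n=o(n^{-0.09})$. By (C2) with $k=300$, with high probability $\|\xi_i\|\le600R$ for all $i$.

Moreover $\|\sum_i\mathbb E\xi_i^\top\xi_i\|\lesssim\omega n=\omega sR^2$. Applying ($\ast$) to $\xi_i^\top\xi_i1\{\|\xi_i\|\le600R\}$ gives
$$\|(N-\mathbb EN)B\|^2\lesssim sR^2=n .$$

Finally, let $q_i=\sum_j1\{(i,j)\in\mathcal O\}\,\theta^2/\alpha_i^2$. Its summands are at most $R^2$ and its mean is $O(h)$. By (C1) with $k=300$, with high probability $q_i\le300R^2$ for all $i$. For unit $x,y$, (10) then gives
$$|x^\top DBy|\lesssim\sum_{(i,j)\in\mathcal O}\frac{\theta|x_i|}{\alpha_i}\frac{|B_jy|}{\beta_j}\lesssim\Big(\sum_ix_i^2q_i\Big)^{1/2}\sqrt s\lesssim\sqrt n .$$
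This proves (b). ∎

## F Proof of Theorem 1

The matrix $U_{[a]}^\top U_{[a]}$ is a sum of independent positive semidefinite terms of norm at most $\ell$, and its mean is $I/5$. By the lower-tail matrix Chernoff bound [20], its least eigenvalue is below $1/10$ with probability at most $re^{-1/(40\ell)}$. We condition on a balanced partition and work on the events of Lemmas 1 and 2.

**Part I. The iteration contracts.** Fix $a\ne b$. The matrices $V_a,V_b$ depend only on diagonal blocks, so they are independent of $W_{[ab]}$. Lemmas 3 and 4(a) therefore apply conditionally. Their events cover all rounds of Step 2 at once.

Suppose a round starts with $\|L-M_{[ab]}\|_{\max}\le\eta$, where $\theta\le\eta\le R$. This holds in the first round by Lemma 1. Write $Q=Q_{ab}$ and $\widehat Q=\widehat Q_{ab}$. Lemma 4(a) gives
$$\|\widehat Q-Q\|\lesssim s(\theta+\eta\bar\ell)\le s\theta+\eta\le2\sqrt n .$$
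For large $C_0$, it follows that $\|\widehat Q-Q\|\,\|Q^{-1}\|\le1/2$. Hence, for all row vectors $x,y$,
$$\|x\widehat Q^{-1}\|\le2\|xQ^{-1}\|,\qquad\|\widehat Q^{-1}y^\top\|\le2\|Q^{-1}y^\top\|.\tag{11}$$

Let $x$ be a row of $T_{ab}$ and $y$ a row of $T_{ba}$. Let $\hat x,\hat y$ be their estimates in this round. By (3) and (11), $x$ belongs to the convex set onto which we project. The projection thus does not increase the error, and Lemma 3 gives
$$\|\hat x-x\|+\|\hat y-y\|\lesssim\sqrt h+\eta\sqrt s\le2\eta\sqrt s .$$
We have the identity
$$\hat x\widehat Q^{-1}\hat y^\top-xQ^{-1}y^\top=\hat x\widehat Q^{-1}(\hat y-y)^\top+(\hat x-x)\widehat Q^{-1}y^\top-xQ^{-1}(\widehat Q-Q)\widehat Q^{-1}y^\top.\tag{12}$$
Each of $\hat x\widehat Q^{-1}$, $\widehat Q^{-1}y^\top$ and $xQ^{-1}$ has norm at most $20\sqrt{\bar\ell}$. By (3), the new pilot therefore has entrywise error at most
$$C\big(\eta\sqrt{s\bar\ell}+\bar\ell(s\theta+\eta)\big)\le3C\sqrt{c_0}\,\eta\le\eta/2$$
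for small $c_0$. This continues the induction. The last round has $\eta=\theta$, so for all $a\ne b$,
$$\|L_{ab}-M_{[ab]}\|_{\max}\le\theta,\qquad\|\widehat T_{ab}-T_{ab}\|_{2,\infty}\lesssim\sqrt h,\qquad\|\widehat Q_{ab}-Q_{ab}\|\lesssim\sqrt{hs},\tag{13}$$
and $\|\widehat Q_{ab}^{-1}\|\le200/\lambda$.

**Part II. All rows in one basis.** Put $F=U\Theta_0^{-\top}$, whose singular values lie in $[1,10]$. Let $\delta=\sqrt{hs}/\lambda\le1/C_0$. By (3) and (13), for $b\notin\{0,a\}$,
$$T_{ab}\widehat Q_{0b}^{-1}=F_{[a]}(I+E_b),\qquad E_b=(Q_{0b}-\widehat Q_{0b})\widehat Q_{0b}^{-1},\qquad\|E_b\|\lesssim\delta.\tag{14}$$
Since $\sqrt\ell\,\delta\le\sqrt h/\lambda$, equations (13) and (14) give
$$\|\widehat F-F\|_{2,\infty}\lesssim\sqrt h/\lambda.\tag{15}$$

**Part III. Normalization.** Fix $a$ and the indices $b,b',b''$ of Step 3. For large $C_0$, the error in (15) is at most $\sqrt{h/n}$. Therefore
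$$\max\big(\|U_i\|,\sqrt{h/n}\big)\le\alpha_i\le10\|U_i\|+2\sqrt{h/n}.$$
In particular, $\|\alpha\|_2^2\lesssim h$ and $\|\alpha\|_\infty\lesssim1$.

The vector $\alpha$ depends only on the diagonal blocks and on $Y_{[ab]}$ and $Y_{[0b]}$. It is thus independent of $W_{[ab']}$. Condition on all blocks other than $Y_{[ab']}$ and its transpose, and apply Lemma 4 with $A=U_{[a]}$ and $B=V_{b'}$. The lemma permits the pilot $L_{ab'}$ to depend on $W_{[ab']}$. With (14), we obtain with high probability
$$Z_a=F_{[a]}(I+E_{b'})+D_a,\qquad\|U_{[a]}^\top D_a\|\lesssim\delta,\qquad\|D_a\|\lesssim\sqrt n/\lambda\le1 .$$
Consequently,
$$\|Z_a\|\lesssim1,\qquad\|Z_a\|_F^2\lesssim r,\qquad\|Z_a^\top F_{[a]}-F_{[a]}^\top F_{[a]}\|\lesssim\delta.\tag{16}$$

The only off-diagonal blocks used by $Z_a$ are $Y_{[ab]},Y_{[0b]},Y_{[ab']},Y_{[0b']}$. So $Z_a$ is independent of $W_{[ab'']}$. By (16), we may apply Lemma 4(a) conditionally with $A=Z_a$ and $B=V_{b''}$. With high probability,
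$$\|\widehat\Sigma_a-Z_a^\top F_{[a]}(I+E_{b''})\|\lesssim\delta .$$
Combining this with (16) and summing over $a$ gives $\|\widehat\Sigma-F^\top F\|\lesssim\delta$.

For large $C_0$, both $\widehat\Sigma$ and $F^\top F$ dominate $I/2$. On such matrices the inverse square root is Lipschitz in operator norm. By (15),
$$\|\widehat U-F(F^\top F)^{-1/2}\|_{2,\infty}\lesssim\frac{\sqrt h}{\lambda}+\sqrt\ell\,\delta\lesssim\frac{\sqrt h}{\lambda}.$$
The matrix $F(F^\top F)^{-1/2}$ is an orthonormal basis of the range of $U$, so it equals $U\Gamma$ for some $\Gamma\in\mathbb O_r$. Undoing the scaling proves the first bound.

**Part IV. The entries of $M$.** Apply (12) with $Q=Q_{b'b}$, with $x$ the $i$th row of $T_{ab}$, and with $y$ the $j$th row of $T_{a'b'}$. By (3), (11) and (13),
$$\|xQ^{-1}\|\lesssim\|U_i\|,\qquad\|\widehat Q^{-1}y^\top\|\lesssim\|U_j\|,\qquad\|\hat x\widehat Q^{-1}\|\lesssim\|U_i\|+\sqrt h/\lambda .$$
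The error in entry $(i,j)$ is thus at most a constant times
$$\sqrt h\big(\|U_i\|+\|U_j\|+\sqrt h/\lambda\big)+\sqrt{hs}\,\|U_i\|\|U_j\| .$$
The last term is at most $\sqrt h\|U_i\|$, because $s\ell\le1$. This proves the second bound.

Finally, if $s=\log n$, then $\sigma_s=\sqrt e\,\sigma$ and $5re^{-1/(40\ell)}\le5n^{-29}$. ∎

## G Proofs of Theorem 2 and Corollary 1

### G.1 Proof of Theorem 2

We use Fano's inequality in the following form. Suppose $N$ hypotheses are pairwise at distance at least $2\varepsilon$, and each has Kullback–Leibler divergence at most $\mathcal K$ from a common law. Then every estimator has error at least $\varepsilon$ with probability at least $1-(\mathcal K+\log2)/\log N$ under one of them.

Let $k=\lceil1/\ell\rceil\le2/\ell$, so that $rk\le n/2$. Let $m=\lceil n/2\rceil$. Let the columns of $U^0\in\mathbb R^{(n-m)\times r}$ be normalized indicators of disjoint sets of size $k$. For $X\in\mathbb R^{m\times r}$, put
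$$M_X=\lambda\begin{pmatrix}U^0\\X\end{pmatrix}\begin{pmatrix}U^0\\X\end{pmatrix}^{\!\top},\qquad U_X=\begin{pmatrix}U^0\\X\end{pmatrix}(I+X^\top X)^{-1/2}.$$
Then $U_X$ is an orthonormal basis of the range of $M_X$. If $\|X\|_{2,\infty}\le1/\sqrt k$, then $M_X\in\Omega(r,\ell,\lambda)$. The common law in Fano's inequality will be that of $X=0$.

**Step 1. One perturbed row.** Let $f$ be the noise density. Suppose $t>0$ satisfies
$$\sup_{|u|\le t}\mathrm{KL}\big(f(\cdot-u)\,\|\,f\big)\le\frac{\log n}{8k}.\tag{17}$$
Put $\delta=\min(\sqrt k\,t/\lambda,\ 1/\sqrt k)$, and consider the $m$ hypotheses $X=\delta e_ie_1^\top$.

On and above the diagonal, $M_X-M_0$ has $k$ entries equal to $\lambda\delta/\sqrt k\le t$, one entry equal to $\lambda\delta^2\le t$, and no other nonzero entries. So $\mathcal K\le\frac14\log n$.

Under hypothesis $i$, the perturbed row of $U_X$ has norm at least $\delta/\sqrt2$. Under every other hypothesis that row is zero. Rotations preserve row norms, so the hypotheses are $\delta/\sqrt2$ apart in $d_{2,\infty}$. Fano's inequality gives error at least $\delta/(2\sqrt2)$ with probability at least $1/2$. It remains to choose $t$.

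- *Gaussian noise.* The divergence is $u^2/(2\sigma^2)$, so (17) holds with $\sqrt k\,t=\frac12\sigma\sqrt{\log n}$.
- *Laplace noise.* The log-likelihood ratio is at most $\sqrt2|u|/\sigma$, so (17) holds with $t=\sigma\log n/(12k)$. Then $\sqrt k\,t\gtrsim\sigma\sqrt\ell\log n$.
- *Student noise.* Here $f(y)\propto(1+y^2/\sigma^2)^{-2}$, and $f(y-u)/f(y)\le(1+|u|/\sigma)^4$. So (17) holds with $t=\sigma(n^{1/(32k)}-1)$. Since $e^x-1\ge xe^{x/2}$ for $x\ge0$, we get $\sqrt k\,t\gtrsim\sigma n^{\ell/128}\sqrt\ell\log n$.

This proves the theorem except for the term $\sqrt r$ in the Gaussian case.

**Step 2. Many perturbed rows.** At least half of the sign matrices $S\in\{\pm1\}^{m\times r}$ have $\|S\|\le C\sqrt n$. By Hoeffding's inequality, a Hamming ball of radius $mr/4$ contains at most a fraction $e^{-mr/8}$ of all sign matrices. A greedy choice thus gives at least $\frac12e^{mr/8}$ matrices of norm at most $C\sqrt n$, with pairwise Frobenius distance at least $\sqrt{mr}$.

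Take $X=\tau S$, where $\tau=c_1\min(\sigma/\lambda,1/\sqrt{kr})$ and $c_1$ is a small constant. Then $\|X\|_{2,\infty}\le1/\sqrt k$. Also $\|X\|\le1/2$, because $\lambda\ge\sigma\sqrt n$. Under Gaussian noise, the divergence from $X=0$ is at most
$$\frac{\lambda^2}{2\sigma^2}\big(\|X\|_F^2+\|XX^\top\|_F^2\big)\le c_1^2mr .$$

The lower-left block of $U_XU_X^\top$ is $X(I+X^\top X)^{-1}(U^0)^\top$, and
$$\|X(I+X^\top X)^{-1}-X\|_F\le\|X\|^2\|X\|_F\le\tfrac14\tau\sqrt{mr}.$$
For distinct hypotheses $X,X'$ it follows that
$$\tfrac12\tau\sqrt{mr}\le\|U_XU_X^\top-U_{X'}U_{X'}^\top\|_F\le2\sqrt n\,d_{2,\infty}(U_X,U_{X'}).$$
For small $c_1$, Fano's inequality gives error at least $c\tau\sqrt r\gtrsim\min(\sigma\sqrt r/\lambda,\sqrt\ell)$ with probability at least $1/2$. Taking the larger of the two Gaussian bounds completes the proof. ∎

### G.2 Proof of Corollary 1

For (a), the lower bound is the Gaussian case of Theorem 2. For the upper bound, use the better of Algorithm 1 with $s=\log n$ and the zero estimator, whose error is at most $\sqrt\ell$.

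For (b), apply Theorem 1 with $s=c_0/\ell\in[1,\log n]$, so that $\sigma_s=\sigma n^{\ell/(2c_0)}$. The failure probability is at most $O(n^{-10})+5r(3r)^{-30}<1/4$, and $r+s\le2\log n$. This gives the upper bound.

The lower bound follows from the Student case of Theorem 2. Indeed, $\sqrt\ell\log n\ge\sqrt{c_0\log n}$, and the assumption on $\lambda$ ensures $\sigma n^{\ell/128}\sqrt{\log n}/\lambda\le\sqrt\ell$. ∎
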